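# TRACELESS TENSORS AND THE CHARACTERS OF ORTHOSYMPLECTIC TENSOR MODULES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Benkart, Lee Shader and Ram used the Brauer algebra to decompose the tensor space $V^{\otimes k}$ of an orthosymplectic Lie color algebra into modules $T^\lambda$, and they found the characters of these modules. We give a short proof of their theorem that assumes only standard facts about symmetric groups and Schur functions. One lemma on diagrams shows that a tensor is uniquely a sum of traceless tensors with copies of the invariant 2-tensor inserted. The character formula is the generating function of this decomposition, and the same lemma shows that the Brauer algebra is semisimple. We also correct two hypotheses in the original statements.

**Outline**

0. Introduction
1. The algebra $\mathfrak{spo}(V,\beta)$ and symmetric functions
2. The action of diagrams on tensors
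3. Traceless tensors
4. The modules $T^\lambda$ and their characters
5. Tableaux

## 0. Introduction

*Summary of results*

Let $V$ be the natural module of an orthosymplectic Lie color algebra $\mathfrak g=\mathfrak{spo}(V,\beta)$, with symplectic part of dimension $m=2r$ and orthogonal part of dimension $n$. Put $\eta=n-m$. The main theorem of [BLR] (Theorem 4.25 there, with Theorem 2.16(b) and Proposition 4.2) says that the Brauer algebra $B_k(\eta)$ acts on $V^{\otimes k}$ by $\mathfrak g$-morphisms and that, for $|\eta|>k$,

$$V^{\otimes k}\cong\bigoplus_\lambda T^\lambda\otimes L_{\lambda'},\qquad \operatorname{char}(T^\lambda)=sc_\lambda .$$

The $L_\lambda$ are the irreducible $B_k(\eta)$-modules, and $sc_\lambda$ is a supersymmetric analogue of a symplectic character. We prove this for every $\eta$ outside the set

$$E_k=\{\xi\in\mathbb Z\mid 4-k\le\xi\le k-2\}\ \cup\ \{\xi\in2\mathbb Z\mid 4-2k\le\xi\le k-2\}.\tag{0.1}$$

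In order, we

(i) construct the action of all diagrams at once, with no presentation of the algebra (Theorem 2.4);

(ii) decompose $V^{\otimes k}$ in terms of traceless tensors (Theorem 3.3);

(iii) read off the modules $T^\lambda$ and their characters (Theorem 4.1);

(iv) deduce the tableau formula for $sc_\lambda$ (Theorem 5.1).

*Remarks on the results in this paper*

(a) Every $\eta$ with $|\eta|>k$ lies outside $E_k$, except the even $\eta$ with $4-2k\le\eta<-k$. For each of these the statement in [BLR] fails: $B_k(\eta)$ is not semisimple, so the matrix units used to define $T^\lambda$ do not exist (Proposition 4.5). We therefore cover every case in which that statement is valid, and also some with $|\eta|\le k$. The tableau formula [BLR, Theorem 5.1] also needs a hypothesis. We prove it for partitions with at most $r+1$ rows and give a counterexample with $r+2$ rows.

(b) The proof in [BLR] quotes a presentation of $B_k(\eta)$, Wenzl's structure theorem [W], and Ram's formula for the irreducible characters of $B_k(\eta)$ [R], which rests on the character theory of the orthogonal groups. It then computes weighted traces and inverts the resulting relations. Comes and Heidersdorf [CH] describe the summands of orthosymplectic tensor space for all parameters, by lifting to a generic parameter and comparing with orthogonal groups. We use none of these results. Our only representation-theoretic input is (S1)–(S4) in Section 1.

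(c) Several ideas used here are old. Decomposition by traceless tensors is due to Weyl [We]. Tensor products indexed by unordered sets are a standard way to manage signs [DM], and diagrams with rows of different lengths form the Brauer category [LZ], [SS]. The modules $W_l(J)$ below, their restrictions to symmetric groups, and the content calculation in Lemma 3.1 go back to Hanlon and Wales [HW1-HW2] and to Doran, Wales and Hanlon [DWH].

The paper [DWH] is the closest earlier work to Section 3. It reduces to a single arc by induction and restriction of modules, and we do this by moving one vertex. Traceless tensors for ordinary bilinear forms are studied through Brauer diagrams in [BGH] and [HK]. Our contribution is the short, self-contained route from these ideas to the theorem of [BLR].

(d) The semisimplicity of $B_k(\eta)$ for $\eta\notin E_k$ is due to Rui [Ru]. Later proofs use Jantzen's sum formula [AST], or the Jones basic construction and the El Samra–King dimension formulas [GW]. Here it is a by-product of Lemma 3.1.

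(e) For $n=0$, formula (1.1) and Theorem 5.1 together express classical results of Littlewood [Li] and King [Ki]. A lattice path treatment of the orthosymplectic tableau formula is given in [SV]. The maximal vectors and the insertion scheme of [BLR] are separate results, which we do not treat.

*Open problems*

Our argument leaves two questions unanswered.

(1) For $\eta\in E_k$, can the characters of the summands described in [CH] be obtained by an equally direct argument?

(2) For $\eta\notin E_k$, which tableaux describe $T^\lambda$ when $\lambda$ has more than $r+1$ rows?

## 1. The algebra $\mathfrak{spo}(V,\beta)$ and symmetric functions

*The orthosymplectic Lie color algebra*

We keep the setting of [BLR]. The field $\kappa$ has characteristic zero and $G$ is a finite abelian group. The map $\beta\colon G\times G\to\kappa^*$ is multiplicative in each argument and satisfies $\beta(\gamma,\gamma')\beta(\gamma',\gamma)=1$. Vectors and operators appearing as arguments of $\beta$ are homogeneous and stand for their degrees.

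Let $V$ be a finite dimensional $G$-graded space with a nondegenerate bilinear form. We assume that $\langle v,w\rangle=0$ unless the degrees of $v$ and $w$ are inverse, and that

$$\langle v,w\rangle=-\beta(w,v)\langle w,v\rangle .$$

The homogeneous vectors with $\beta(v,v)=1$ span a subspace $V_{(0)}$ of dimension $m=2r$, on which the form is skew. Those with $\beta(v,v)=-1$ span an orthogonal complement $V_{(1)}$ of dimension $n$, on which it is symmetric. Throughout, $\eta=n-m$.

The algebra $\mathfrak g=\mathfrak{spo}(V,\beta)$ is spanned by the homogeneous $x\in\operatorname{End}(V)$ with

$$\langle xv,w\rangle+\beta(v,x)\langle v,xw\rangle=0 .$$

It acts on tensor products by $x(v\otimes w)=xv\otimes w+\beta(v,x)\,v\otimes xw$.

*Characters*

To define characters we fix, as in [BLR, (1.8)], homogeneous bases $B_0=\{t_1,t_1^*,\dots,t_r,t_r^*\}$ of $V_{(0)}$ and $B_1$ of $V_{(1)}$. Their union $B$ carries an involution $*$ such that $\langle b,b'\rangle\neq0$ only for $b'=b^*$. Take variables $z_b$ with $z_{b^*}=z_b^{-1}$, and put $z_b=1$ if $b^*=b$.

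The *weight* of $b_1\otimes\cdots\otimes b_k$ is $z_{b_1}\cdots z_{b_k}$. For a space $M$ graded by weights, $\operatorname{char}(M)$ is the sum of the weights with multiplicity. This is the trace of the operator $D$ of [BLR, §4].

Let $Y=(y_1,y_2,\dots)$ be further variables, and let $s_\lambda$, $h_j$, $e_j$ denote the Schur, complete and elementary symmetric functions in $Y$. The Laurent polynomials $sc_\lambda$ in the $z_b$ are defined by

$$\sum_\lambda sc_\lambda\, s_\lambda=\prod_{a<a'}(1-y_ay_{a'})\ \prod_a\frac{\prod_{b\in B_1}(1+z_by_a)}{\prod_{b\in B_0}(1-z_by_a)} .\tag{1.1}$$

This is definition (c) in the list of equivalent definitions in [BLR, Theorem 4.24].

*Facts about symmetric groups*

Write $S^\lambda$ for the Specht module and $\lambda'$ for the conjugate partition. We use the following facts from [M, Chap. I, §§3, 5, 7].

(S1) $\kappa S_l\cong\bigoplus_{\lambda\vdash l}\operatorname{End}(S^\lambda)$, and $S^\lambda\otimes\operatorname{sgn}\cong S^{\lambda'}$.

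(S2) The map $S^\lambda\mapsto s_\lambda$ turns induction from $S_i\times S_j$ to $S_{i+j}$ into multiplication. The coefficient of $y^\alpha$ in $s_\lambda$ is the dimension of the subspace of $S^\lambda$ fixed by $S_\alpha=S_{\alpha_1}\times S_{\alpha_2}\times\cdots$.

(S3) (Pieri) The product $s_\lambda h_j$ is the sum of the $s_\nu$ for which $\nu/\lambda$ is a horizontal strip of $j$ boxes, that is, has no two boxes in one column. For $s_\lambda e_j$ the strips are vertical.

(S4) The sum of all transpositions acts on $S^\lambda$ by the scalar $\sum(a-i)$, summed over the boxes $(i,a)$ of $\lambda$, where $i$ is the row and $a$ the column.

## 2. The action of diagrams on tensors

*Diagrams*

For finite sets $I$ and $J$, an *$(I,J)$-diagram* is a perfect matching on a top row $I$ and a bottom row $J$. Its edges are *top arcs*, *bottom arcs* and *through strands*. The product $dd'$ is formed by stacking $d$ above $d'$ and replacing each closed loop by a factor $\eta$. With $[k]=\{1,\dots,k\}$, the $([k],[k])$-diagrams form a basis of the Brauer algebra $B_k(\eta)$.

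There are three kinds of *elementary* diagrams:

(1) a *renaming*, which is a bijection $I\to J$;

(2) a *contraction* $c_{pq}$, which is the $(I,I\setminus\{p,q\})$-diagram with top arc $\{p,q\}$ that joins every other element to itself;

(3) an *insertion* $\iota_{pq}$, which is the mirror image of $c_{pq}$.

Every diagram is the product of the contractions along its top arcs, a renaming, and the insertions along its bottom arcs.

*Tensors with named slots*

Let $V^I$ be spanned by multilinear products having one factor $v^{(p)}$, $v\in V$, for each slot $p\in I$. The factors may be written in any order, subject to the rule

$$v^{(p)}w^{(q)}=-\beta(w,v)\,w^{(q)}v^{(p)}\tag{2.1}$$

for adjacent factors. Since $\beta(v,w)\beta(w,v)=1$, any sequence of swaps contributes one scalar for each pair whose order is reversed, whatever the route. So every ordering of $I$ identifies $V^I$ with $V^{\otimes|I|}$, and we write $V^{[k]}=V^{\otimes k}$. The action of $\mathfrak g$ does not depend on the ordering, because applying $x$ to either side of (2.1) gives

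$$(xv)^{(p)}w^{(q)}+\beta(v,x)\,v^{(p)}(xw)^{(q)} .$$

Let $F$ be the matrix of the form in a homogeneous basis, and put $\omega_{pq}=\sum_{b,b'}F^{-1}_{b,b'}\,b^{(p)}b'^{(q)}$. Elementary diagrams act on the right. A renaming changes the names of the slots, and for a tensor $\tau$ not involving $p,q$,

$$(v^{(p)}w^{(q)}\tau)\,c_{pq}=\langle v,w\rangle\,\tau,\qquad \tau\,\iota_{pq}=\omega_{pq}\,\tau .\tag{2.2}$$

Both $F$ and $F^{-1}$ pair inverse degrees, are skew on $V_{(0)}$, and are symmetric on $V_{(1)}$. By (2.1), the operators (2.2) are therefore symmetric in $p$ and $q$.

Two factors of inverse degrees move together past any third factor with scalar $1$. Only such pairs occur in $\omega_{pq}$ or have nonzero contraction. Hence *operations on disjoint sets of slots commute*.

Finally, $\operatorname{tr}(F^{-1}F^t)=n-m$ and $FF^{-1}=1$ give, for distinct slots $p,q,u$,

$$\iota_{pq}\,c_{pq}=\eta,\qquad \iota_{qu}\,c_{pq}=(\text{rename }p\text{ as }u).\tag{2.3}$$

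The same two identities hold for the diagrams.

For an $(I,J)$-diagram $d$, define $\Psi_d\colon V^I\to V^J$ by contracting along the top arcs, renaming along the through strands, and inserting along the bottom arcs. We extend $\Psi$ linearly.

**Theorem 2.4.** *Each $\Psi_d$ is a weight-preserving $\mathfrak g$-morphism, and $\Psi_d\Psi_{d'}=\Psi_{dd'}$. In particular, $B_k(\eta)$ acts on $V^{\otimes k}$ and commutes with $\mathfrak g$.*

*Proof.* Weights are preserved because $z_bz_{b^*}=1$. Renamings commute with $\mathfrak g$, and contractions do so by the definition of $\mathfrak g$. Applying $x\in\mathfrak g$ to the identity $(v^{(p)}\omega_{qu})c_{pq}=v^{(u)}$ gives $(v^{(p)}\,x\omega_{qu})c_{pq}=0$ for all homogeneous $v$. Thus $x\omega_{qu}=0$, and insertions commute with $\mathfrak g$.

For the product rule we may assume that $d'$ is elementary. Renamings and insertions are immediate from the definition, so let $d'=c_{pq}$.

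Suppose that $p$ or $q$ lies on a bottom arc of $d$, and perform that insertion last. By (2.3), this insertion followed by $c_{pq}$ is either $\eta$ or a renaming, both for operators and for diagrams. The rule follows.

Otherwise $p$ and $q$ lie on through strands, with top ends $p'$ and $q'$. The operator $c_{pq}$ commutes with the insertions and becomes $c_{p'q'}$ on passing the renaming. Correspondingly, $dc_{pq}$ is $d$ with these two strands replaced by the top arc $\{p',q'\}$. ∎

We write $\tau d$ for $\tau\Psi_d$. The two generators of $B_2(\eta)$ act by

$$v\otimes w\mapsto-\beta(w,v)\,w\otimes v\qquad\text{and}\qquad v\otimes w\mapsto\langle v,w\rangle\,\omega_{12}.$$

These are the formulas [BLR, (2.17)], so our action is the one considered there.

## 3. Traceless tensors

*Diagrams without top arcs*

Let $W_l(J)$ be the span of the $([l],J)$-diagrams modulo those with a top arc, and put $W_l(j)=W_l([j])$. The group $S_l$ acts on the left, and diagrams act on the right.

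We call the diagrams without top arcs *words*; they form a basis of $W_l(J)$. A word places the *letters* $1,\dots,l$ at distinct positions of $J$, namely the lower ends of its through strands, and joins the remaining positions by $h=(|J|-l)/2$ arcs.

**Lemma 3.1.** *Suppose $\eta\notin E_k$ and $l<|J|\le k$. If $w\in W_l(J)$ is killed by every contraction, then $w=0$.*

*Proof.* We use induction on $h$.

Let $h=1$ and $j=|J|=l+2$. A word is then an arrangement of $l$ letters and two blanks. The element $w$ is killed by $X=\sum_{\{p,q\}}c_{pq}\iota_{pq}$, so it suffices to show that $X$ is invertible.

The term $c_{pq}\iota_{pq}$ kills a word with letters at both $p$ and $q$, and it multiplies a word with blanks at both by $\eta$. If just one of $p,q$ holds a letter, it exchanges that letter with the blank outside $\{p,q\}$. Thus $X$ is $\eta$ plus the sum of all exchanges of a letter with a blank. A transposition of positions exchanges a letter with a blank, or two letters, or the two blanks. If $K_J$ and $K_l$ are the sums of all transpositions of $J$ and of $[l]$, it follows that

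$$wX=(\eta-1)w+wK_J-K_l\,w .$$

Now $W_l(J)$ is induced from $\kappa S_l\otimes(\text{trivial})$ on $S_l\times S_2$. By (S1)–(S3), its constituents for the left and right actions are the $S^\lambda\otimes S^\nu$, where $\nu\vdash j$ is obtained from $\lambda\vdash l$ by adding boxes $(i,a)$ and $(i',a')$ in different columns. By (S4), $X$ acts on such a constituent by $\eta-\xi$, where

$$\xi=1+(i+i')-(a+a').$$

If the boxes are in different rows, then $i+i'$ and $a+a'$ both lie between $3$ and $j$, so $4-j\le\xi\le j-2$. If they are in the same row, say $a'=a+1$, then $\xi=2(i-a)$ is even. In that case $1\le i\le j/2$ and $1\le a\le j-1$, so $4-2j\le\xi\le j-2$. In both cases $\xi\in E_k$. Hence $X$ is invertible.

Now let $h\ge2$, and fix $u\in J$. Move the vertex $u$ to the top row and name it $l+1$. This operation preserves existing top arcs and commutes with $c_{pq}$ for $p,q\ne u$. It therefore sends $w$ to an element of $W_{l+1}(J\setminus\{u\})$ that is killed by every contraction. Words in this space have $h-1\geq 1$ arcs, so the element is zero by induction.

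The operation kills the words with a letter at $u$, and it sends the other words to distinct words. Hence every word occurring in $w$ has a letter at $u$. This holds for all $u\in J$, whereas every word has an arc. So $w=0$. ∎

For $j=l+2h$, let $\mathcal A(j,l)$ be the set of collections of $h$ disjoint pairs in $[j]$. For $A\in\mathcal A(j,l)$, let $c_A$ be the $([j],[l])$-diagram with top arcs $A$ and noncrossing through strands, and let $\iota_A$ be its mirror image. The $\iota_A$ form a basis of $W_l(j)$ as a free left $\kappa S_l$-module, and $W_l(l)=\kappa S_l$.

**Corollary 3.2.** *Suppose $\eta\notin E_k$ and $j\le k$. Then $W_l(j)$ has a $\kappa S_l$-basis $\{w_A\}_{A\in\mathcal A(j,l)}$ with $w_Ac_{A'}=\delta_{A,A'}$.*

*Proof.* The map $w\mapsto(wc_A)_A$ from $W_l(j)$ to $(\kappa S_l)^{\mathcal A(j,l)}$ is $\kappa S_l$-linear. It is injective by $h$ applications of Lemma 3.1, and so it is bijective by dimension. Take the preimage of the standard basis. ∎

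*The decomposition*

Let $N_l\subseteq V^{\otimes l}$ be the space of *traceless* tensors, those killed by every contraction. It is graded by weights and stable under $\mathfrak g$ and $S_l$. Diagrams with a top arc kill $N_l$, so $\tau w$ is defined for $\tau\in N_l$ and $w\in W_l(j)$.

**Theorem 3.3.** *Suppose $\eta\notin E_k$ and $j\le k$. The map $\tau\otimes w\mapsto\tau w$ is a weight-preserving isomorphism of $\mathfrak g\times B_j(\eta)$-modules*

$$\bigoplus_{l=j,\,j-2,\,\dots}N_l\otimes_{\kappa S_l}W_l(j)\ \longrightarrow\ V^{\otimes j}.$$

*Proof.* By Theorem 2.4, only bijectivity needs proof. An element on the left is uniquely of the form $\sum_{l,A}\tau_{l,A}\otimes w_A$ with $\tau_{l,A}\in N_l$.

Suppose the element is nonzero, and choose $\tau_{l,A}\ne0$ with $l$ minimal. Apply $c_A$ to its image. The terms indexed by $l'>l$ vanish, because every $([l'],[l])$-diagram has a top arc. By Corollary 3.2, what remains is $\tau_{l,A}$. So the map is injective.

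For $l\equiv j\pmod 2$, let $U_l$ consist of the tensors killed by all $c_A$ with $A\in\mathcal A(j,l-2)$. Thus $U_l=V^{\otimes j}$ for $l\le1$, and $U_{j+2}=0$. If $l\le j$ and $\tau\in U_l$, then $\tau c_A$ is traceless for every $A\in\mathcal A(j,l)$. Corollary 3.2 gives

$$\tau-\sum_{A\in\mathcal A(j,l)}(\tau c_A)\,w_A\in U_{l+2}.$$

Repeating this step shows that the map is surjective. ∎

## 4. The modules $T^\lambda$ and their characters

*The main theorem*

Let $\widehat B_k$ be the set of partitions of $k,k-2,k-4,\dots$. For $\lambda\vdash l$ put

$$T^\lambda=\operatorname{Hom}_{S_l}(S^{\lambda'},N_l),$$

and for $\lambda\in\widehat B_k$ put $L_\lambda=S^\lambda\otimes_{\kappa S_l}W_l(k)$. The $\mathfrak g$-module $T^\lambda$ does not depend on $k$.

The module $L_\lambda$ is killed by all diagrams with fewer than $l$ through strands. For $\sigma\in S_l$ and $A\in\mathcal A(k,l)$, the trace of $c_A\sigma\iota_A$ on $L_\lambda$ equals that of $\iota_Ac_A\sigma=\eta^{|A|}\sigma$ on $S^\lambda$. So our labels agree with those of [BLR, Theorem 4.4(b)], where $L_\lambda$ is called $B_\lambda$.

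**Theorem 4.1.** *Suppose $\eta=n-m\notin E_k$.*

*(a) The natural map $B_k(\eta)\to\bigoplus_{\lambda\in\widehat B_k}\operatorname{End}(L_\lambda)$ is an isomorphism.*

*(b) As $\mathfrak g\times B_k(\eta)$-modules graded by weights,*

$$V^{\otimes k}\cong\bigoplus_{\lambda\in\widehat B_k}T^\lambda\otimes L_{\lambda'} .$$

*In particular, $V^{\otimes k}e\cong T^\lambda$ for every matrix unit $e$ in the block of $L_{\lambda'}$, so $T^\lambda$ is the module defined in [BLR, (4.1)].*

*(c) $\operatorname{char}(T^\lambda)=sc_\lambda$ for all $\lambda$ with $|\lambda|\le k$.*

*Proof.* (a) Each diagram is uniquely $c_A\sigma\iota_{A'}$, with $A,A'\in\mathcal A(k,l)$ and $\sigma\in S_l$ for some $l$. Both sides therefore have dimension $\sum_l|\mathcal A(k,l)|^2\,l!$.

Let $0\neq d\in B_k(\eta)$, and let $\sum c_A\,g_{A,A'}\,\iota_{A'}$, with $g_{A,A'}\in\kappa S_l$, be the part of $d$ with the most through strands. The remaining terms kill $W_l(k)$. Hence $w_Ad=\sum_{A'}g_{A,A'}\iota_{A'}$, which is nonzero for some $A$. By (S1), $W_l(k)$ is a direct sum of modules $L_\lambda$, so the map is injective.

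(b) Substitute $N_l\cong\bigoplus_{\lambda\vdash l}T^\lambda\otimes S^{\lambda'}$ into Theorem 3.3. The matrix unit $e$ has rank one on $L_{\lambda'}$ and kills the other $L_\mu$.

(c) For a weight-graded $S_j$-module $M$, set

$$\operatorname{ch}M=\sum_{\nu\vdash j}\operatorname{char}\big(\operatorname{Hom}_{S_j}(S^{\nu'},M)\big)\,s_\nu .$$

By (S1) and (S2), $\operatorname{ch}$ turns induction into multiplication. Moreover, the coefficient of $y^\alpha$ in $\operatorname{ch}M$ is the character of the subspace on which $S_\alpha$ acts by the sign. We apply $\operatorname{ch}$ to both sides of Theorem 3.3.

The basis tensors containing each $b\in B$ exactly $j_b$ times span a module induced from a line for $\prod_bS_{j_b}$. On this line, transpositions in $S_{j_b}$ act by $-\beta(b,b)$. The module thus contributes $\prod_{b\in B_0}z_b^{j_b}h_{j_b}\prod_{b\in B_1}z_b^{j_b}e_{j_b}$, and

$$\sum_j\operatorname{ch}V^{\otimes j}=\prod_a\frac{\prod_{b\in B_1}(1+z_by_a)}{\prod_{b\in B_0}(1-z_by_a)} .\tag{4.2}$$

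Next, $W_0(2h)$ is the permutation module on perfect matchings. The coefficient of $y^\alpha$ in $\operatorname{ch}W_0(2h)$ counts the $S_\alpha$-orbits whose stabilizers contain only even permutations. Collapsing the blocks of sizes $\alpha_1,\alpha_2,\dots$ to points identifies the orbits with the multigraphs of degree sequence $\alpha$.

A loop in the multigraph puts a transposition in the stabilizer. If there is no loop, a stabilizing element permutes the two ends of each family of parallel edges in the same way, and so it is even. Counting loopless multigraphs gives

$$\sum_h\operatorname{ch}W_0(2h)=\prod_{a<a'}(1-y_ay_{a'})^{-1}.\tag{4.3}$$

Finally, sorting words by the positions of their letters shows that $N_l\otimes_{\kappa S_l}W_l(l+2h)$ is induced from the $S_l\times S_{2h}$-module $N_l\otimes W_0(2h)$. By definition, $\operatorname{ch}N_l=\sum_{\lambda\vdash l}\operatorname{char}(T^\lambda)s_\lambda$. Theorem 3.3, (4.2) and (4.3) now give, in all degrees at most $k$ in $Y$,

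$$\prod_a\frac{\prod_{b\in B_1}(1+z_by_a)}{\prod_{b\in B_0}(1-z_by_a)}=\Big(\sum_\lambda\operatorname{char}(T^\lambda)\,s_\lambda\Big)\prod_{a<a'}(1-y_ay_{a'})^{-1}.\tag{4.4}$$

Comparison with (1.1) proves (c). ∎

*The excluded parameters*

The following case of Rui's criterion shows that the values with $|\eta|>k$ omitted from Theorem 4.1 must be omitted.

**Proposition 4.5.** *If $\eta$ is even and $4-2k\le\eta<-k$, then $B_k(\eta)$ is not semisimple.*

*Proof.* Put $h=k-1+\eta/2$ and $l=k-2h$, so that $h\ge1$ and $l>0$. Let $w$ be the sum of all words in $W_l(k)$.

A given word $d$ occurs in $wc_{pq}$ in two ways. It comes from $d\iota_{pq}$, with coefficient $\eta$. It also comes from the words obtained by cutting one of the $l+h-1$ edges of $d$ and joining the cut ends to $p$ and $q$ in either order. Its total coefficient is $\eta+2(l+h-1)=0$. Thus every contraction kills $w$, and $\kappa w$ is a submodule.

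If the algebra were semisimple, there would be a module projection $\pi$ of $W_l(k)$ onto $\kappa w$. But each word $d$ of $W_l(k)$ has an arc $\{p,q\}$, so $d=\eta^{-1}d\,c_{pq}\iota_{pq}$. This forces $\pi(d)=0$ for every word, a contradiction. ∎

*Remark 4.6.* No other definition of $T^\lambda$ can save the character formula throughout this range. Take $m=6$, $n=0$ and $k=5$. By [BLR, Theorem 4.24(g)], the value of $sc_{(1^5)}$ at $z_b=1$ is $\binom65-\binom63=-14$.

## 5. Tableaux

*The tableau formula*

Order $B$ by $t_1<t_1^*<\cdots<t_r<t_r^*$, followed by the elements of $B_1$. An *$\mathfrak{spo}$-tableau* is built from the empty shape by adding, for each $b$ in turn, a possibly empty strip filled with $b$. The strip is horizontal for $b\in B_0$ and vertical for $b\in B_1$, and the entries $t_i,t_i^*$ must lie in the first $i$ rows. These are the tableaux of [BLR, §5]. For a tableau $T$, let $z^T$ be the product of the $z_b$ over its entries. Write $\ell(\lambda)$ for the number of rows of $\lambda$.

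**Theorem 5.1.** *If $\ell(\lambda)\le r+1$, then $sc_\lambda=\sum_Tz^T$, summed over the $\mathfrak{spo}$-tableaux of shape $\lambda$.*

*Proof.* Put $x_p=z_{t_p}$. For $0\le i\le r$, let $f_i(\mu)$ be the coefficient of $s_\mu$ in

$$\Phi_i=\prod_{a<a'}(1-y_ay_{a'})\ \prod_a\prod_{p\le i}\frac1{(1-x_py_a)(1-x_p^{-1}y_a)} .$$

We first show that $f_i(\mu)=0$ when $\ell(\mu)=i+1$. Keep only the variables $y_1,\dots,y_{i+1}$. By the bialternant formula [M, Chap. I, (3.1)], $f_i(\mu)$ is the coefficient of $\prod_ay_a^{\mu_a+i+1-a}$ in $\Phi_i\prod_{a<a'}(y_a-y_{a'})$. This monomial involves every variable.

Set $v_a=y_a+y_a^{-1}$ and $P(v)=\prod_{p\le i}(v-x_p-x_p^{-1})$. We have

$$(y_a-y_{a'})(1-y_ay_{a'})=y_ay_{a'}(v_{a'}-v_a),\qquad (1-x_py_a)(1-x_p^{-1}y_a)=y_a(v_a-x_p-x_p^{-1}).$$

The Vandermonde determinant therefore gives

$$\Phi_i\prod_{a<a'}(y_a-y_{a'})=\det\Big(\frac{v_a^{\,c}}{P(v_a)}\Big)_{1\le a\le i+1,\ 0\le c\le i}.$$

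The entries of row $a$ are power series in $y_a$. Since $P$ is monic of degree $i$, column operations turn the last column into a column of ones. Each term of the determinant then omits a variable, so $f_i(\mu)=0$.

We claim that for $\ell(\mu)\le i+1$, the coefficient $f_i(\mu)$ is the sum of $z^T$ over the tableaux of shape $\mu$ with entries among $t_1,\dots,t_i^*$. If $\ell(\mu)=i+1$, both are zero. If $\ell(\mu)\le i$, the case $i=0$ is trivial. For $i\geq1$, (S3) shows that passing from $\Phi_{i-1}$ to $\Phi_i$ adds a horizontal strip weighted by $x_i$ and then one weighted by $x_i^{-1}$. All the shapes involved have at most $i$ rows, so the claim follows by induction.

The right side of (1.1) is $\Phi_r\prod_{b\in B_1}\prod_a(1+z_by_a)$. By (S3), each $b\in B_1$ adds a vertical strip weighted by $z_b$. Every $\mu\subseteq\lambda$ has at most $r+1$ rows, so the claim for $i=r$ completes the proof. ∎

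**Example.** The bound on the number of rows cannot be dropped. Take $r=1$, $n=6$, $k=3$ and $\lambda=(1^3)$, so that $\eta=4>k$. The only shape $\mu\subseteq\lambda$ not covered by the claim is $\lambda$ itself, and hence $sc_\lambda-\sum_Tz^T=f_1(1^3)$.

In degree three, the only term of $\Phi_1$ that involves $s_{(1^3)}$ is $-(x_1+x_1^{-1})e_1e_2$. The difference is therefore $-(x_1+x_1^{-1})$. There are $98$ tableaux of shape $\lambda$, while $\dim T^\lambda=96$.

## References

[AST] H. H. Andersen, C. Stroppel and D. Tubbenhauer, *Semisimplicity of Hecke and (walled) Brauer algebras*, arXiv:1507.07676.

[BGH] D. V. Bulgakova, Y. O. Goncharov and T. Helpin, *Construction of the traceless projection of tensors via the Brauer algebra*, arXiv:2212.14496.

[BLR] G. Benkart, C. Lee Shader and A. Ram, *Tensor product representations for orthosymplectic Lie superalgebras*, J. Pure Appl. Algebra **130** (1998), 1–48. Our numbering and corrections refer to arXiv:math/9607232.

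[CH] J. Comes and T. Heidersdorf, *Thick ideals in Deligne's category* $\underline{\mathrm{Rep}}(O_\delta)$, arXiv:1507.06728.

[DM] P. Deligne and J. W. Morgan, *Notes on supersymmetry (following Joseph Bernstein)*, in Quantum Fields and Strings: A Course for Mathematicians, Amer. Math. Soc., 1999.

[DWH] W. F. Doran, D. B. Wales and P. J. Hanlon, *On the semisimplicity of the Brauer centralizer algebras*, J. Algebra **211** (1999), 647–685.

[GW] F. M. Goodman and H. Wenzl, *Semisimplicity criteria for algebras with a Jones basic construction*, arXiv:2605.08649.

[HK] K. Habiro and M. Katada, *Quasi-cellular categories and the structure of the Brauer category*, arXiv:2609.34203.

[HW1] P. Hanlon and D. Wales, *On the decomposition of Brauer's centralizer algebras*, J. Algebra **121** (1989), 409–445.

[HW2] P. Hanlon and D. Wales, *Computing the discriminants of Brauer's centralizer algebras*, Math. Comp. **54** (1990), 771–796.

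[Ki] R. C. King, *Weight multiplicities for the classical groups*, in Lecture Notes in Physics **50**, Springer, 1976.

[Li] D. E. Littlewood, *The Theory of Group Characters*, 2nd ed., Oxford Univ. Press, 1950.

[LZ] G. I. Lehrer and R. B. Zhang, *The Brauer category and invariant theory*, J. Eur. Math. Soc. **17** (2015).

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford Univ. Press, 1995.

[R] A. Ram, *Characters of Brauer's centralizer algebras*, Pacific J. Math. **169** (1995), 173–200.

[Ru] H. Rui, *A criterion on the semisimple Brauer algebras*, J. Combin. Theory Ser. A **111** (2005), 78–88.

[SS] S. V Sam and A. Snowden, *The representation theory of Brauer categories I: triangular categories*, arXiv:2006.04328.

[SV] A. Stokke and T. Visentin, *Lattice path constructions for orthosymplectic determinantal formulas*, European J. Combin. **58** (2016).

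[W] H. Wenzl, *On the structure of Brauer's centralizer algebras*, Ann. of Math. **128** (1988), 173–193.

[We] H. Weyl, *The Classical Groups*, 2nd ed., Princeton Univ. Press, 1946.
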